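\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Asymptotic distribution of Ritz values and ghost eigenvalues for the Lanczos method in finite precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limiting distribution of the Ritz values of the Lanczos method without reorthogonalization, for $N\times N$ matrices and random errors of size $e^{-\kappa N}$. It minimizes a logarithmic energy in which the constraint known from exact arithmetic is replaced by a piecewise linear penalty. Its potential gives the number of ghost copies of the eigenvalues, the convergence curve of conjugate gradients, and the precision that is necessary and sufficient for the exact arithmetic curve to survive.
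\end{abstract}

\section{Introduction and main results}

This paper describes the Ritz values of the Lanczos method when it is run with rounding errors, without reorthogonalization, for a number of steps proportional to the dimension. For exact arithmetic the description is known. Kuijlaars \cite{K} proved that the Ritz values follow the constrained equilibrium measure of Rakhmanov \cite{R} and Dragnev and Saff \cite{DS}. Beckermann and Kuijlaars \cite{BK} derived from this measure the superlinear convergence curve of the conjugate gradient method (CG); see also the survey \cite{K2}. The constraint expresses that an eigenvalue attracts at most one Ritz value. Rounding errors destroy this property. Converged eigenvalues reappear as ghost copies and CG is delayed, so that estimates made in exact arithmetic can lose their meaning \cite{MS}, \cite{GerS}. The problem is to find the law that takes the place of constrained equilibrium.

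Greenbaum \cite{G} showed that a perturbed run is an exact run for a larger matrix, whose eigenvalues lie in short intervals around the original ones. Chen \cite{C} recently obtained intervals of length linear in the error. These theorems do not say how the intervals are filled. Greenbaum and Strako\v{s} \cite{GS} observed numerically that the method behaves as if they were filled densely, and Musco, Musco and Sidford \cite{MMS} proved lower bounds for polynomial approximation on such intervals. Further open questions on the subject are collected in \cite[\S 2.6]{Simons}. To our knowledge no limit law was available in the presence of ghosts. We obtain one for random errors, and we show that the resulting convergence curve is an upper bound for all errors.

Let $A=A_N$ be a real symmetric matrix with eigenvalues $-1\le\lambda_1<\cdots<\lambda_N\le1$. A \emph{run with error level $\eps$} consists of unit vectors $q_j$ and real numbers $\alpha_j$ and $\beta_j>0$ $(j\ge1)$ such that
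\begin{equation}\label{run}
\beta_jq_{j+1}=(A-\alpha_j)q_j-\beta_{j-1}q_{j-1}+f_j,\qquad \|f_j\|\le\eps,\quad \beta_j|q_j^Tq_{j+1}|\le\eps,
\end{equation}
where $\beta_0=0$ and $q_0=0$. By Paige's analysis \cite{P}, floating point Lanczos satisfies \eqref{run}, once its vectors are normalized, with $\eps$ equal to the unit roundoff times a polynomial in $N$.

In a \emph{random run}, $q_1$ is uniform on the unit sphere and $f_1$ is an independent uniform vector in the ball of radius $\eps$. The errors $f_2,f_3,\ldots$ are any vectors in this ball, deterministic or random, that are independent of $(q_1,f_1)$. The coefficients are determined by $q_j^Tq_{j+1}=0$ and $\|q_{j+1}\|=1$. Independent uniform errors are a special case.

Let $T_k$ be the $k\times k$ Jacobi matrix with entries $\alpha_j,\beta_j$, and put
\[ P_k(x)=\det(x-T_k),\qquad p_k=\frac{P_k}{\beta_1\cdots\beta_k},\qquad \beta_jp_j=(x-\alpha_j)p_{j-1}-\beta_{j-1}p_{j-2}. \]
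The Ritz values $\theta_{1,k},\ldots,\theta_{k,k}$ are the zeros of $P_k$. We assume throughout that, as $N\to\infty$,
\begin{equation}\label{hyp}
\frac1N\sum_{i=1}^N\delta_{\lambda_i}\to\sigma\ \text{ weakly},\qquad \frac1N\log\frac1\eps\to\kappa\in(0,\infty).
\end{equation}
Thus one computes with about $\kappa N/\log2$ bits. As in \cite{K}, \cite{BK}, we also need a separation condition:
\begin{equation}\label{sep}
\varpi(r):=\limsup_{N\to\infty}\ \sup_{y\in\mathbb R}\ \frac1N{\sum_i}'\log^+\frac{r}{|\lambda_i-y|}\to0\qquad(r\to0),
\end{equation}
where the prime omits one eigenvalue nearest to $y$. It holds, for instance, if $|\lambda_i-\lambda_l|\ge c(|i-l|/N)^p$ for some $c,p>0$.

Let $\phi$ be the piecewise linear function on $[0,\infty)$ with $\phi(n)=n(n-1)$ at the integers. For a positive measure $\mu=m\sigma$ with density $m$ we define
\[ \En(\mu)=\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)+\kappa\int\phi(m)\,d\sigma, \]
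and we put $\En(\mu)=\infty$ if $\mu$ has no density with respect to $\sigma$. In Section~\ref{sec:ext} we show that $\En$ has a unique minimizer $\mu_t=m_t\sigma$ among measures of mass $t>0$, and that $E(t)=\En(\mu_t)$ is convex. Let $2F_t$ be a subgradient of $E$ at $t$, so that $2F_t=E'(t)$ for all but countably many $t$, and put
\[ u_t(x)=F_t+\int\log|x-y|\,d\mu_t(y). \]

\begin{theorem}\label{thm:ritz}
For random runs the following holds almost surely. If $k/N\to t>0$, then for every continuous function $f$
\[ \lim_{N\to\infty}\frac1N\sum_{j=1}^kf(\theta_{j,k})=\int f\,d\mu_t. \]
If moreover $E$ is differentiable at $t$, then $\frac1N\log(\beta_1\cdots\beta_k)\to-F_t$.
\end{theorem}

The value of $t$ may exceed $1$. The formal case $\kappa=\infty$ forces $m\le1$, which is the constraint of exact arithmetic. For finite $\kappa$ the minimizer is characterized by
\begin{equation}\label{EL}
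u_t\le\kappa\lfloor m_t\rfloor,\qquad\text{and}\qquad u_t\ge\kappa(\lceil m_t\rceil-1)\ \text{ where }m_t>0,
\end{equation}
$\sigma$-almost everywhere. So the density is a staircase. It equals $0$ where $u_t<0$, it equals $n$ where $(n-1)\kappa<u_t<n\kappa$, and it takes other values only where $u_t$ is a multiple of $\kappa$. The steps of the staircase count the copies of the individual eigenvalues.

\begin{theorem}\label{thm:ghost}
For random runs the following holds almost surely. Let $k/N\to t$, where $E$ is differentiable at $t$. Let $n\ge1$ be an integer and $J$ a compact interval on which $(n-1)\kappa<u_t<n\kappa$. Then all but $o(N)$ of the $\lambda_i\in J$ are the nearest eigenvalue for exactly $n$ Ritz values $\theta$ of step $k$, and each of these satisfies
\[ |\theta-\lambda_i|\le\exp\bigl(-N(u_t(\lambda_i)-(n-1)\kappa)+o(N)\bigr). \]
\end{theorem}

Suppose now that $\lambda_1\ge a$ for a fixed $a>0$. The Lanczos form of CG approximates $A^{-1}q_1$ by $(q_1,\ldots,q_k)T_k^{-1}e_1$. By \eqref{run} the norm of its residual is $r_k+O(\sqrt k\,\eps)$, where $r_k=1/|p_k(0)|$. Hence $r_k$ describes the convergence until the level $\eps$ is reached.

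\begin{theorem}\label{thm:cg}
Let $\lambda_1\ge a>0$ and $k/N\to t$, where $E$ is differentiable at $t$. For arbitrary runs
\[ \limsup_{N\to\infty}\frac1N\log r_k\le-u_t(0). \]
For random runs, almost surely, the limit exists and equals $-u_t(0)$.
\end{theorem}

Finally we compare with exact arithmetic. Let $\supp\sigma$ be an interval and $0<t<1$. Let $\mu_t^\infty$ minimize the logarithmic energy among measures $0\le\mu\le\sigma$ of mass $t$. By \cite{R}, \cite{DS} there is a constant such that the continuous function $u_t^\infty(x)=\text{const}+\int\log|x-y|\,d\mu^\infty_t(y)$ satisfies
\begin{equation}\label{ELinf}
u_t^\infty\ge0\ \text{ on }\supp\mu_t^\infty,\qquad u_t^\infty\le0\ \text{ on }\supp(\sigma-\mu_t^\infty).
\end{equation}
These two supports cover an interval, so they meet and the constant is unique. The curve of Beckermann and Kuijlaars is $t\mapsto u_t^\infty(0)$.

\begin{theorem}\label{thm:bits}
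In this setting let $\kappa_*(t)=\max_{\supp\sigma}u_t^\infty$. If $\kappa\ge\kappa_*(t)$, then $E$ is differentiable at $t$, $\mu_t=\mu_t^\infty$ and $u_t=u_t^\infty$. If $\kappa<\kappa_*(t)$, then $\mu_t\ne\mu_t^\infty$ and $u_t<u_t^\infty$ everywhere outside $\supp\sigma$.
\end{theorem}

For equally spaced eigenvalues we will find
\begin{equation}\label{ex1}
\kappa_*(t)=\tfrac12(1+t)\log(1+t)+\tfrac12(1-t)\log(1-t),
\end{equation}
which increases to $\log 2$. So one bit per eigenvalue is asymptotically necessary and sufficient for the exact arithmetic law to hold for all $t<1$. For an affine image of the Marchenko--Pastur law of square matrices,
\begin{equation}\label{ex2}
\kappa_*(t)=2\sqrt t-2(1-t)\artanh\sqrt t,
\end{equation}
and the corresponding number of bits is $2N/\log2\approx2.885\,N$.

The proofs rest on two opposite facts. The $p_k$ are orthonormal for a measure on short intervals around the eigenvalues (Section~\ref{sec:back}), and they remain subexponential on most of these intervals (Section~\ref{sec:bound}). The second fact is the main step. It uses the integrability of the recurrence and the conservation of phase space volume (Section~\ref{sec:neumann}).

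\section{The extremal problem}\label{sec:ext}

Let $d$ be the smallest gap between the eigenvalues. Taking $y=\lambda_i$ in \eqref{sep} shows that $d=e^{-o(N)}$. Condition \eqref{sep} also gives $\int\log^+(r/|x-y|)\,d\sigma(y)\le\varpi(r)$ for all $x\in\mathbb C$. Hence every measure $\mu\le C\sigma$ has a continuous potential, and $\sigma$ has no atoms.

Since $\phi$ is convex and superlinear, the functional $\int\phi(d\mu/d\sigma)\,d\sigma$, taken to be $\infty$ unless $\mu\ll\sigma$, is lower semicontinuous under weak convergence of \emph{both} $\mu$ and $\sigma$ \cite[Thm.~2.34]{AFP}. The logarithmic energy is lower semicontinuous, and it is strictly positive definite on $[-1,1]$, whose capacity is less than one. As $\En(t\sigma)<\infty$, the minimizer $\mu_t$ exists and is unique, and $E$ is convex.

By the choice of $F_t$, the measure $\mu_t$ minimizes $\En(\mu)-2F_t\mu(\mathbb R)$ without any condition on the mass. The right and left derivatives of $\phi$ at $m$ are $2\lfloor m\rfloor$ and $2(\lceil m\rceil-1)$. Varying $m_t$ in the directions $\mathbf 1_B$ and $-\min(m_t,1)\mathbf 1_B$, for Borel sets $B$, therefore gives \eqref{EL}. Conversely, by convexity, a measure of mass $t$ with bounded density that satisfies \eqref{EL} for some constant in place of $F_t$ is the minimizer. Since $u_t$ is bounded above on $[-1,1]$, \eqref{EL} shows that $m_t$ is bounded. Thus $u_t$ is continuous.

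For $\mathbf x=(x_1,\ldots,x_k)$ write $\Delta(\mathbf x)=\prod_{j<l}(x_l-x_j)$ and $\nu_{\mathbf x}=\frac1N\sum_j\delta_{x_j}$.

\begin{lemma}\label{lem:vdm}
Let $k/N\to t$ and $\delta=e^{-\kappa N+o(N)}$, and consider configurations $\mathbf x$ in the union of the intervals $[\lambda_i-\delta,\lambda_i+\delta]$.

\textup{(a)} If $\nu_{\mathbf x}\to\nu$ along a subsequence, then $\limsup N^{-2}\log\Delta(\mathbf x)^2\le-\En(\nu)$ along it.

\textup{(b)} For every $c>0$ there are configurations with a bounded number of points per interval such that $\liminf N^{-2}\log\Delta(\mathbf x)^2\ge-E(t)-c$.
\end{lemma}

\begin{proof}
The intervals are disjoint for large $N$. Let $n_i$ be the number of points in the $i$th one. For fixed $r>0$ and large $N$,
\[ -\log\Delta(\mathbf x)^2\ge\sum_{j\ne l}\log\frac1{\max(|x_j-x_l|,r)}+\log\frac r{2\delta}\,\sum_i\phi(n_i). \]
The measures $\frac1N\sum n_i\delta_{\lambda_i}$ also tend to $\nu$, so the joint semicontinuity applies to $\frac1N\sum\phi(n_i)$. Dividing by $N^2$ and letting first $N\to\infty$ and then $r\to0$ gives (a).

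For (b), approximate $m_t$ boundedly in $L^1(\sigma)$ by a step function $m\ge0$ with $\int m\,d\sigma=t$ and $\En(m\sigma)\le E(t)+c$. Choose $n_i\in\{\lfloor m(\lambda_i)\rfloor,\lceil m(\lambda_i)\rceil\}$ so that the partial sums of $n_i-m(\lambda_i)$ on each step are bounded by one. Then change $o(N)$ of the $n_i$ by one to get $\sum n_i=k$, and place $n_i$ equally spaced points in the $i$th interval. We have $\nu_{\mathbf x}\to m\sigma$. Also $\frac1N\sum\phi(n_i)\to\int\phi(m)\,d\sigma$, because $\phi$ is linear between integers. So the pairs within one interval contribute $\kappa\int\phi(m)\,d\sigma+o(1)$ to $-N^{-2}\log\Delta(\mathbf x)^2$. For the other pairs, truncating the kernel at $r$ changes the sum by at most $(\max n_i)^2\varpi(r)+o(1)$. Hence their contribution tends to the logarithmic energy of $m\sigma$.
\end{proof}

\section{Relation with orthogonal polynomials on short intervals}\label{sec:back}

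From now on $N$ is large, $K=\tau N$ for a fixed integer $\tau>t$, and
\[ \eta=50K^3\eps/d=e^{-\kappa N+o(N)}. \]
The next lemma is Greenbaum's theorem \cite{G} with a linear dependence on $\eps$, as obtained by Chen \cite[Thm.~5.7]{C}. We include a proof because we need the dependence on $K$. The matrix $S$ in it is due to Paige \cite{P2}, and a direct sum of copies of $A$ is also used in \cite{C}.

\begin{lemma}\label{lem:back}
For every run, $p_0,\ldots,p_{K-1}$ are orthonormal for a probability measure $\rho$ supported in $\bigcup_i[\lambda_i-\eta,\lambda_i+\eta]$. In particular $|\alpha_j|\le2$ and $\beta_j\le2$ for $j<K$.
\end{lemma}

\begin{proof}
Let $Q=(q_1,\ldots,q_K)$, $\Phi=(f_1,\ldots,f_K)$ and $T=T_K$, so that $AQ=QT+\beta_Kq_{K+1}e_K^T-\Phi$. Write $Q^TQ=I+C+C^T$ with $C$ strictly upper triangular, and put
\[ L=(I+C)^{-1},\qquad S=I-L,\qquad Y=QL. \]
Then $Y^TY=L+L^T-L^TL=I-S^TS$. Hence $\|S\|,\|Y\|\le1$ and $\|L\|\le2$. Since $S^K=0$, the matrix $Z$ obtained by stacking $Y,YS,\ldots,YS^{K-1}$ has orthonormal columns.

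Let $[M]$ be the norm of the first $K-1$ columns of $M$. Then $[MM']\le[M]\,\|M'\|$ whenever $M'$ is upper triangular. The matrix $CT-TC$ is upper triangular, and its diagonal entries are at most $2\eps$ in modulus by \eqref{run}. By the symmetry of $Q^TAQ$, its entries above the diagonal and outside the last column are those of $Q^T\Phi-\Phi^TQ$. So $[CT-TC]\le2K\eps$. From
\begin{align*}
ST-TS&=L(CT-TC)L,\\
AY-YT&=Y(CT-TC)L-\Phi L+\beta_Kq_{K+1}e_K^T
\end{align*}
we get $[ST-TS]\le8K\eps$ and $[AY-YT]\le6K\eps$. Therefore $[AYS^j-YS^jT]\le8K^2\eps$ for $j<K$.

Let $\hat A$ be the direct sum of $K$ copies of $A$, and let $Z_0$ and $X$ consist of the first $K-1$ columns of $Z$ and of $\hat AZ-ZT$. Then $\|X\|\le8K^{5/2}\eps$, and $Z_0^TX=Z_0^T\hat AZ_0-T_{K-1}$ is symmetric. The symmetric matrix
\[ \Gamma=-XZ_0^T-Z_0X^T+Z_0(Z_0^TX)Z_0^T \]
satisfies $\Gamma Z_0=-X$ and $\|\Gamma\|\le3\|X\|\le\eta$. Thus the columns of $Z$ are $p_j(\hat A+\Gamma)Ze_1$, $0\le j<K$. We take for $\rho$ the spectral measure of $\hat A+\Gamma$ at $Ze_1$.
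\end{proof}

\section{Relation with the discrete Neumann system}\label{sec:neumann}

We write $q(i)$ for the coordinates of a vector $q$ in an orthonormal eigenbasis of $A$. If the errors stop after orthogonality has been lost, then \eqref{run} continues as a discrete Neumann system, an integrable map of the tangent bundle of the sphere; see \cite{Rag}, \cite{MV} for such systems. The relevant conserved quantities are of Uhlenbeck's type \cite{Moser}:
\[ H_i(q,v)=q(i)v(i)-\sum_{l\ne i}\frac{\bigl(v(i)q(l)-q(i)v(l)\bigr)^2}{\lambda_i-\lambda_l}. \]
Put $H_i[j]=H_i(q_j,\beta_jq_{j+1})$. We need a polarized form of the conservation law that allows for errors.

Fix $i$ and put $x_j=q_j(i)$. Let $G$ be the diagonal matrix with entries $1/(\lambda_i-\lambda_l)$ for $l\ne i$ and $0$ in position $i$. Suppose that $k<K$, $y_0=0$, and for $1\le j\le k$
\begin{equation}\label{yrec}
\beta_jy_{j+1}=(\lambda_i-\alpha_j)y_j-\beta_{j-1}y_{j-1}+g_j,\qquad|y_j|\le M,\quad|g_j|\le\eps M.
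\end{equation}
Define
\begin{gather*}
w_j=\beta_j(y_{j+1}q_j-y_jq_{j+1}),\qquad \tilde w_j=\beta_j(x_{j+1}q_j-x_jq_{j+1}),\\
B_j=\beta_jy_jx_{j+1}-w_j^TG\tilde w_j.
\end{gather*}
The sequence $y=x$ satisfies \eqref{yrec} with $M=1$, and then $B_j=H_i[j]$.

\begin{lemma}\label{lem:cons}
For every run, $|w_k(i)|\le2K\eps M$ and $|B_k|\le36K^2\eps M/d$. In particular $|H_i[k]|\le\eta$.
\end{lemma}

\begin{proof}
By \eqref{yrec} we have $|\beta_jy_{j+1}|\le6M$, so $\|w_j\|\le8M$ and $\|\tilde w_j\|\le8$. The two recurrences give
\[ w_j-w_{j-1}=y_j(\lambda_i-A)q_j+(g_jq_j-y_jf_j). \]
The last vector has norm at most $2\eps M$, and the first has $i$th coordinate zero. This proves the bound on $w_k(i)$. Use the same identity for $\tilde w_j$, together with $G(\lambda_i-A)=I-e_ie_i^T$ and $\tilde w_j(i)=0$. It shows that
\[ w_j^TG\tilde w_j-w_{j-1}^TG\tilde w_{j-1}=(w_j-w_{j-1})^TG\tilde w_j+w_{j-1}^TG(\tilde w_j-\tilde w_{j-1}) \]
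differs by at most $32\eps M/d$ from
\[ y_j\,q_j^T\tilde w_j+x_j\,q_j^Tw_{j-1}-x_j^2\,w_{j-1}(i). \]
By \eqref{run}, $|q_j^T\tilde w_j-\beta_jx_{j+1}|\le\eps$ and $|q_j^Tw_{j-1}+\beta_{j-1}y_{j-1}|\le\eps M$. Hence
\begin{equation}\label{incr}
|B_j-B_{j-1}|\le34\eps M/d+|w_{j-1}(i)|,
\end{equation}
and we sum over $j$, starting from $B_0=0$.
\end{proof}

For random runs the $H_i[j]$ are, on the whole, not much smaller than this bound allows. Put $R_i[j]=\eta/|H_i[j]|\ge1$.

\begin{lemma}\label{lem:gen}
Almost surely a random run does not break down, and for every $\tau$
\begin{equation}\label{generic}
\max_{1\le j<K}\ \sum_{i=1}^N\log R_i[j]=o(N^2).
\end{equation}
\end{lemma}

\begin{proof}
We condition on $f_2,f_3,\ldots$. The state $(q_j,\beta_jq_{j+1})$ lies in $\{(q,v):\|q\|=1,\ v\perp q\}$. We equip this set with the measure $dq\,dv$, surface measure times Lebesgue measure on $q^\perp$. Let $\Pi_q$ be the projection on $q^\perp$. One step of the run is the composition of the maps
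\[ (q,v)\mapsto(v/\|v\|,\|v\|q),\qquad(q,v)\mapsto(q,\Pi_q(Aq+f_{j+1})-v). \]
The first interchanges the members of an orthonormal pair and keeps $\|v\|$. The second is an isometry on each fibre. Both preserve $dq\,dv$. The first state $(q_1,\Pi_{q_1}(Aq_1+f_1))$ has a density bounded by
\begin{equation}\label{dens}
e^{O(N\log N)}\eps^{1-N}.
\end{equation}
So every state has a density with the same bound, and almost surely $\beta_j\neq0$.

To integrate functions of $H=(H_1,\ldots,H_N)$ we use elliptic coordinates. Put
\[ a(z)=q^T(z-A)^{-1}q,\qquad b(z)=v^T(z-A)^{-1}v,\qquad c(z)=q^T(z-A)^{-1}v. \]
By Lagrange's identity,
\[ W(z):=\sum_i\frac{H_i}{z-\lambda_i}=c(z)+c(z)^2-a(z)b(z),\qquad\sum_iH_i=0. \]
The zeros $\zeta_l\in(\lambda_l,\lambda_{l+1})$, $1\le l<N$, of $a$ are coordinates on each of the $2^N$ open orthants of the sphere, since $q(i)^2=\prod_l(\lambda_i-\zeta_l)/\prod_{l\ne i}(\lambda_i-\lambda_l)$. This formula also shows that $c_l:=c(\zeta_l)=2v^T\partial q/\partial\zeta_l$. Hence $dq\,dv=2^{1-N}\prod_ld\zeta_l\,dc_l$ on each orthant.

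We have $W(\zeta_l)=c_l+c_l^2$, so each value of $W(\zeta_l)$ comes from at most two values of $c_l$, with $|dc_l|=|dW(\zeta_l)|/\sqrt{1+4W(\zeta_l)}$. For fixed $\zeta$ the $W(\zeta_l)$ are linear in $H_1,\ldots,H_{N-1}$. This linear map is invertible, and its determinant is at most $(N-1)!\prod_l2/\dist(\zeta_l,\Lambda)$ in modulus, where $\Lambda$ is the spectrum. For every function $\Psi\ge0$ we obtain
\begin{equation}\label{vol}
\int\Psi(H)\,dq\,dv\le4^NN!\int\Psi(H)\prod_{l<N}J_l(H)\,dH_1\cdots dH_{N-1},
\end{equation}
where
\[ J_l(H)=\int_{\lambda_l}^{\lambda_{l+1}}\frac{\mathbf 1\{1+4W(\zeta)>0\}}{\dist(\zeta,\Lambda)\sqrt{1+4W(\zeta)}}\,d\zeta. \]

Suppose that all $|H_i|\le\eta$, and put $R_i=\eta/|H_i|$. Consider the half of $(\lambda_l,\lambda_{l+1})$ next to an endpoint $\lambda_i$, and put $s=|\zeta-\lambda_i|$ and $g(s)=s(1+4W(\zeta))$. Then $g(0)=\pm4H_i$ and $|g'-1|\le16N\eta/d\le\frac12$. If $g(0)>0$, then $g(s)\ge(s+|H_i|)/2$. If $g(0)<0$, then $g$ is positive only beyond a zero $s_0\ge|H_i|$, and there $g(s)\ge(s-s_0)/2$. In both cases
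\[ \int_{g>0}\frac{ds}{\sqrt{s\,g(s)}}\le\sqrt2\int_0^1\frac{ds}{\sqrt{s(s+|H_i|)}}=O\Bigl(\log\frac1{|H_i|}\Bigr)=O\bigl(NR_i^{1/12}\bigr). \]
Thus $\prod_lJ_l\le e^{O(N\log N)}\prod_iR_i^{1/6}$. Moreover the integral of $\prod_iR_i^{1/3}$ over $\{\max_i|H_i|\le\eta\}$ is at most $(6\eta)^{N-1}$. To see this, integrate first over $H_{N-1}$ and apply the Cauchy--Schwarz inequality to $R_{N-1}^{1/3}R_N^{1/3}$.

Now Lemma~\ref{lem:cons}, \eqref{dens} and \eqref{vol} give, uniformly in $j<K$,
\[ \mathbb E\prod_iR_i[j]^{1/6}\le e^{O(N\log N)}(\eta/\eps)^{N-1}=e^{o(N^2)}. \]
Markov's inequality, a union bound over $j$ and the Borel--Cantelli lemma prove \eqref{generic}.
\end{proof}

No further probability is needed. Every statement about random runs will be proved for all runs that satisfy \eqref{generic}.

\section{Growth of the polynomials near the eigenvalues}\label{sec:bound}

Put
\[ \ell_i=\log\max\{|p_j(z)|:0\le j<K,\ z\in[\lambda_i-\eps,\lambda_i+\eps]\}\ge0,\qquad s_k=\sum_{j=1}^k\log\frac6{\beta_j}. \]
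The terms of $s_k$ are positive for $k<K$.

\begin{lemma}\label{lem:growth}
If \eqref{generic} holds, then $\sum_i\ell_i=o(N^2)$.
\end{lemma}

\begin{proof}
Fix $i$ and $z\in[\lambda_i-\eps,\lambda_i+\eps]$. Let $y_j=p_{j-1}(z)$ and $M_k=\max_{j\le k}|y_j|$. Then \eqref{yrec} holds with $M=M_k$. We claim that for $1\le k\le k'<K$
\begin{equation}\label{block}
s_{k'}-s_k\le\tfrac12\log(1/\eps)\quad\Longrightarrow\quad M_{k'+1}\le2R_i[k]\,M_k.
\end{equation}

Write $R=R_i[k]$, $X=(\beta_kx_k,x_{k+1})$ and $Y=(\beta_ky_k,y_{k+1})$. The bilinear form
\[ \mathcal B(Y,X)=Y_1X_2-(\beta_kY_2q_k-Y_1q_{k+1})^TG(\beta_kX_2q_k-X_1q_{k+1}) \]
on $\mathbb R^2$ has norm at most $10/d$, and
\[ \mathcal B(Y,X)=B_k,\qquad\mathcal B(X,X)=H_i[k],\qquad X_1Y_2-X_2Y_1=w_k(i). \]
Decompose $Y=\gamma X+Y^\perp$ with $Y^\perp\perp X$. By Lemma~\ref{lem:cons}, $\|Y^\perp\|\,\|X\|\le2K\eps M_k$ and
\[ |\gamma H_i[k]|\le|B_k|+\frac{10}d\|Y^\perp\|\,\|X\|\le\eta M_k. \]
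Also $\|X\|^2\ge d|H_i[k]|/10=5K^3\eps/R$. Therefore
\[ |\gamma|\le RM_k,\qquad\|Y^\perp\|\le\sqrt\eps\,RM_k. \]
The difference $h_j=y_j-\gamma x_j$ satisfies
\[ \beta_jh_{j+1}=(z-\alpha_j)h_j-\beta_{j-1}h_{j-1}+\gamma\bigl((z-\lambda_i)x_j-f_j(i)\bigr), \]
with $|z-\alpha_j|\le4$. So $L_j=\max(|\beta_jh_j|,|h_{j+1}|,2\eps|\gamma|)$ obeys $L_j\le6L_{j-1}/\beta_j$, and $L_k\le\sqrt\eps\,RM_k$. Under the hypothesis of \eqref{block} we get $|h_{j+1}|\le RM_k$ for $k\le j\le k'$. Since $|x_{j+1}|\le1$, the claim follows.

Let $k_1=1$, and let $k_{n+1}$ be the first index $k<K$, if there is one, with $s_k-s_{k_n}>\frac12\log(1/\eps)$. These indices depend neither on $i$ nor on $z$. With $s=s_{K-1}$, their number is at most $1+2s/\log(1/\eps)$. Apply \eqref{block} with $k=k_n$ and $k'=k_{n+1}-1$, and with $k'=K-1$ for the last index. As $M_1=1$, we find $\ell_i\le\sum_n\log(2R_i[k_n])$. By \eqref{generic},
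\begin{equation}\label{boot}
\sum_i\ell_i\le(1+s/N)\,o(N^2).
\end{equation}

It remains to show that $s=O(N)$. By \eqref{boot}, at least $N/2$ indices satisfy $\ell_i\le(1+s/N)\,o(N)$. Let $\Omega$ be the union of the corresponding intervals $[\lambda_i-\eps,\lambda_i+\eps]$. Normalized Lebesgue measure on $\Omega$ has bounded energy. Indeed, pairs from different intervals are controlled by \eqref{sep}, and pairs from the same interval contribute $O(N^{-1}\log(1/\eps))=O(1)$. So the capacity of $\Omega$ is at least a constant $c>0$. Since $P_{K-1}$ is monic,
\[ c^{K-1}\le\max_\Omega|P_{K-1}|\le6^{K-1}\exp\bigl(-s+(1+s/N)\,o(N)\bigr). \]
This gives $s=O(N)$.
\end{proof}

\section{Proof of Theorem \ref{thm:ritz}}

We use the Hankel determinants of the measure $\rho$ from Lemma~\ref{lem:back}, in the way that is customary in random matrix theory \cite[Ch.~6]{Deift}. For $k<K$, Heine's formulas \cite[\S 2.2]{Sz} read
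\begin{gather}
D_k:=\prod_{j=1}^{k-1}(\beta_1\cdots\beta_j)^2=\frac1{k!}\int\Delta(\mathbf x)^2\,d\rho^{\otimes k}(\mathbf x),\label{hankel}\\
P_k(z)=\frac1{k!\,D_k}\int\prod_{j=1}^k(z-x_j)\,\Delta(\mathbf x)^2\,d\rho^{\otimes k}(\mathbf x).\label{heine}
\end{gather}
Let $k/N\to t$. By \eqref{hankel}, Lemma~\ref{lem:vdm}(a) with $\delta=\eta$ and weak compactness, $\limsup N^{-2}\log D_k\le-E(t)$.

For the opposite bound, take the configurations of Lemma~\ref{lem:vdm}(b) with $\delta=\eps$, with at most $n$ points per interval. Hadamard's inequality and Lemma~\ref{lem:growth} give
\[ \Delta(\mathbf x)^2=D_k\Bigl(\det\bigl(p_{j-1}(x_l)\bigr)_{j,l=1}^k\Bigr)^2\le D_k\,k^k\exp\Bigl(2n\sum_i\ell_i\Bigr)=D_k\,e^{o(N^2)}. \]
Consequently
\begin{equation}\label{Dlim}
\lim_{N\to\infty}N^{-2}\log D_k=-E(t).
\end{equation}

Let $\mathcal U$ be a weak open neighborhood of $\mu_t$. Since the minimizer is unique, Lemma~\ref{lem:vdm}(a) and compactness provide a $c>0$ such that, for large $N$, $\Delta(\mathbf x)^2\le e^{-N^2(E(t)+c)}$ for all $\mathbf x\in(\supp\rho)^k$ with $\nu_{\mathbf x}\notin\mathcal U$. By \eqref{Dlim}, these $\mathbf x$ have mass at most $e^{-cN^2/2}$ for the probability measure $\Delta^2\,d\rho^{\otimes k}/(k!\,D_k)$. For fixed $z>3$ the product in \eqref{heine} is positive and of size $e^{O(N)}$. Hence
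\[ \frac1N\log P_k(z)\to\int\log(z-x)\,d\mu_t(x),\qquad z>3. \]
All Ritz values lie in $[-2,2]$. So every limit point of $\frac1N\sum_j\delta_{\theta_{j,k}}$ has the same moments as $\mu_t$, which proves the first statement.

We can write \eqref{Dlim} as
\[ \frac2{N^2}\sum_{j<tN}s_j\to E(t)+t^2\log6,\qquad 0<t<\tau. \]
Since $s_j$ increases with $j$, the value $s_k$ lies between its averages over the $\lfloor cN\rfloor$ preceding indices and over the $\lfloor cN\rfloor$ following ones. Letting $N\to\infty$ and then $c\to0$ gives $s_k/N\to F_t+t\log6$ wherever $E$ is differentiable. This is the second statement. \qed

\section{Proof of Theorem \ref{thm:ghost}}

Attach each Ritz value to a nearest eigenvalue, and let $n_i$ be the number attached to $\lambda_i$. Write $P_k=P^{(i)}Q^{(i)}$, where $P^{(i)}$ is the monic polynomial with these $n_i$ zeros. The zeros of $Q^{(i)}$ are at distance at least $d/2$ from $\lambda_i$. Hence for $|z-\lambda_i|\le\eps$ and fixed $r\in(0,1)$,
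\[ \log|Q^{(i)}(z)|\ge\sum_{j=1}^k\log\max(|\lambda_i-\theta_{j,k}|,r)-2n_i-1-\sum_{Q^{(i)}(\theta)=0}\log^+\frac r{|\lambda_i-\theta|}. \]
By Theorem~\ref{thm:ritz} the first sum is at least $N\int\log|\lambda_i-y|\,d\mu_t(y)-o(N)$, uniformly in $i$. By \eqref{sep} the subtracted terms, summed over $i$, are at most $kN\varpi(r)+o(N^2)$. We let $r\to0$ slowly, and we use $|P_k(z)|\le\beta_1\cdots\beta_ke^{\ell_i}$ with Theorem~\ref{thm:ritz} and Lemma~\ref{lem:growth}. This shows that for all but $o(N)$ indices $i$
\begin{equation}\label{local}
\max_{|z-\lambda_i|\le\eps}|P^{(i)}(z)|\le\exp\bigl(-Nu_t(\lambda_i)+o(N)\bigr).
\end{equation}
By Chebyshev's extremal property the left side is at least $(\eps/2)^{n_i}$. Therefore $n_i\ge n$ for all but $o(N)$ of the $\lambda_i\in J$.

On the other hand, $m_t=n$ almost everywhere on $J$ by \eqref{EL}, so $J$ contains $nN\sigma(J)+o(N)$ Ritz values. These include all those attached to eigenvalues in $J$ other than the smallest and the largest. Since $J$ contains $N\sigma(J)+o(N)$ eigenvalues, $n_i=n$ for all but $o(N)$ of them.

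Take such an $i$ for which \eqref{local} holds, and let $\theta$ be a zero of $P^{(i)}$. Either $|\theta-\lambda_i|\le2\eps$, or the left side of \eqref{local} is at least $\frac12|\theta-\lambda_i|(\eps/2)^{n-1}$. Because $u_t(\lambda_i)-(n-1)\kappa<\kappa$, both cases give the stated bound. \qed

\section{Proof of Theorems \ref{thm:cg} and \ref{thm:bits}}

Under the assumptions of Theorem~\ref{thm:cg} all Ritz values are at least $a-\eta$. So for random runs Theorem~\ref{thm:ritz} gives $\frac1N\log|p_k(0)|\to u_t(0)$, as asserted.

Consider now an arbitrary run. By orthogonality, $p_k/p_k(0)$ minimizes $\int\pi(x)^2x^{-1}\,d\rho(x)$ among polynomials $\pi$ of degree at most $k$ with $\pi(0)=1$. Hence $r_k\le C\max_{\supp\rho}|\pi|$ for each of them, with $C$ depending only on $a$.

The error level $\eta$ also satisfies \eqref{hyp}. Fix a realization of a random run with this error level for which \eqref{generic} holds, and denote its quantities by $\tilde p_j$ and $\tilde\ell_i$. Choose $\delta_N\to0$ with $\sum\tilde\ell_i\le\delta_N^2N^2$. Put $n_i=\lceil\tilde\ell_i/\log(1/\eta)\rceil$ if $\tilde\ell_i>\delta_NN$, and $n_i=0$ otherwise. Then $n=\sum n_i=o(N)$. On every interval $[\lambda_i-\eta,\lambda_i+\eta]$ the polynomial
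\[ \pi(x)=\frac{\tilde p_{k-n}(x)}{\tilde p_{k-n}(0)}\prod_l\Bigl(1-\frac x{\lambda_l}\Bigr)^{n_l} \]
is bounded by $e^{\delta_NN}(2/a)^n/|\tilde p_{k-n}(0)|=e^{-Nu_t(0)+o(N)}$. This proves Theorem~\ref{thm:cg}. \qed

\medskip
We turn to Theorem~\ref{thm:bits}, and write $\mu_t^\infty=m_t^\infty\sigma$. If $\kappa\ge\kappa_*(t)$, then \eqref{ELinf} shows that $m_t^\infty$ and $u_t^\infty$ satisfy \eqref{EL}. Hence $\mu_t=\mu_t^\infty$.

Conversely, suppose that $\mu_t=\mu_t^\infty$. By \eqref{EL} and continuity, $u_t$ satisfies \eqref{ELinf}, so $u_t=u_t^\infty$. This holds for every choice of the subgradient $2F_t$, so $E$ is differentiable at $t$. Moreover \eqref{EL} gives $u_t^\infty\le\kappa$ on $\supp\sigma$, that is, $\kappa\ge\kappa_*(t)$.

Let therefore $\kappa<\kappa_*(t)$, so that the two measures differ. The function $h=u_t^\infty-u_t$ is nonconstant and continuous on the Riemann sphere, and harmonic outside $\supp\sigma$. At almost every point where $h<0$ and $m_t^\infty>0$ we have $u_t>u_t^\infty\ge0$, and then $m_t\ge1\ge m_t^\infty$ by \eqref{EL}. So $h$ is superharmonic on the open set $\{h<0\}$, and this set is empty by the minimum principle. If $h$ vanished at a point outside $\supp\sigma$, it would vanish on the whole complement of $\supp\sigma$, and then everywhere by continuity. This is impossible, and the theorem is proved. \qed

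\medskip
The examples follow from a standard construction \cite{R}, \cite{BK}. Suppose that $\sigma=\int_0^1\omega_s\,ds$, where the $\omega_s$ are the arcsine measures of decreasing intervals with Green functions $g_s$. Then $\mu_t^\infty=\int_0^t\omega_s\,ds$ and $u_t^\infty=\int_0^tg_s\,ds$, since these satisfy \eqref{ELinf}. The value $\kappa_*(t)$ is invariant under affine maps. For the uniform law on $[-1,1]$ the intervals are $[-\sqrt{1-s^2},\sqrt{1-s^2}]$, and $g_s(\pm1)=\artanh s$. For the Marchenko--Pastur law on $[0,4]$ they are $[0,4(1-s)]$, and $g_s(4)=2\artanh\sqrt s$. Integration gives \eqref{ex1} and \eqref{ex2}.

\section{Concluding remarks}

Actual rounding errors are not independent of the data. The limit laws nevertheless hold in floating point arithmetic if the first step is slightly randomized. Suppose that a run has $\|f_j\|\le\eps'$ for $j\ge2$ and $\beta_j|q_j^Tq_{j+1}|\le\eps'$ for all $j$, where $\eps'\le\eps$ and $\eps'=e^{-\kappa N+o(N)}$. The proof of \eqref{incr} with $y=x$ gives $|H_i[j]-H_i[1]|\le34K\eps'/d$. Substituting $\beta_1q_2=(A-\alpha_1)q_1+f_1$ in the definition of $H_i$ gives
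\[ \bigl|H_i[1]+q_1(i)\,(\Pi_{q_1}f_1)(i)\bigr|\le\eps'+4\eps^2/d. \]
So \eqref{generic} holds as soon as $|q_1(i)(\Pi_{q_1}f_1)(i)|\ge100K\eps'/d$ for all $i$. Almost surely this is true for large $N$ if $q_1$ is uniform on the sphere and one adds to the product $Aq_1$ an independent uniform vector from the ball of radius $N^C\eps'/d$, with $C$ a large constant. The rounding errors of level $\eps'$ may then depend on the computation in any way.

Without such a perturbation we prove only the upper bound of Theorem~\ref{thm:cg} for floating point runs. Some condition on the errors is needed for equality, since \eqref{run} allows them all to vanish. Our results also concern the scale $\log(1/\eps)\asymp N$, on which rounding and superlinear convergence compete. We do not treat a fixed precision as $N\to\infty$, nor the $o(N)$ exceptional eigenvalues in Theorem~\ref{thm:ghost}.

\end{document}
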